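\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\mH}{\mathscr H}
\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenvalue asymptotics for Euler-Bernoulli operators]
{A short proof of the Ambarzumyan theorem and of sharp eigenvalue
asymptotics for Euler-Bernoulli operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L20, 34A55, 47E05}
\keywords{Euler-Bernoulli operator, fourth order operator,
Ambarzumyan theorem, eigenvalue asymptotics}

\begin{abstract}
We give an elementary proof of three theorems of Badanin and Korotyaev:

i) the Ambarzumyan type theorem for the Euler-Bernoulli operator;

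ii) the sharp high energy asymptotics of its eigenvalues;

iii) the sharp asymptotics for $\pa^4+2\pa p\pa+q$ with complex $p,q$.

One energy estimate reduces the fourth order problem to a scalar second
order equation, so Birkhoff's asymptotic solutions are not needed.
The proof also identifies the term of order $1/n$ and thereby corrects a
uniformity assertion in the original statements.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Euler-Bernoulli operators}
The subject of this paper is the beam operator
\begin{equation}\label{E}
\cE u=\frac1b(au_{xx})_{xx}+Qu
\end{equation}
in $L^2((0,1),b\,dx)$, with the end conditions
\begin{equation}\label{Ebc}
u=0,\qquad u_{xx}+2(\alpha+\beta)u_x=0\qquad\text{for } x=0,1.
\end{equation}
The rigidity $a$ and the density $b$ are written as
$$
a(x)=\exp\Big(4\int_0^x\alpha\,ds\Big),\qquad
b(x)=b(0)\exp\Big(4\int_0^x\beta\,ds\Big).
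$$
The functions $\alpha,\beta\in\mH_3$ and $Q\in\mH_0$ are real, where
$\mH_m$ denotes the Sobolev space $W^{m,1}(0,1)$. The constant $b(0)>0$ is
fixed by the normalization
\begin{equation}\label{norm}
\int_0^1\xi\,dx=1,\qquad \xi=\Big(\frac ba\Big)^{1/4}.
\end{equation}
The domain of $\cE$ consists of those $u\in\mH_4$ which satisfy \eqref{Ebc}
and have $\cE u\in L^2$. The operator is self-adjoint with discrete spectrum,
and we list its eigenvalues with multiplicity as
$\lambda_1\le\lambda_2\le\dots$. Put
\begin{equation}\label{psi0}
\kappa=\frac{3\alpha+5\beta}{2\xi},\quad
\varkappa=\frac{\alpha^2+\beta^2}2+\frac{3(\alpha+\beta)^2}4,\quad
\psi_0=\kappa(1)-\kappa(0)+\int_0^1\frac{\varkappa}{\xi}\,dx.
\end{equation}

Badanin and Korotyaev \cite{BK1} found the following analogue of
Ambarzumyan's theorem \cite{A}.

\begin{theorem}\label{T1}
Suppose that $\alpha,\beta\in\mH_3$ are real, $Q=0$, $\kappa(0)=\kappa(1)$,
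and \eqref{norm} holds. Then $\lambda_n=(\pi n)^4$ for every $n\ge1$ if and
only if $a=b=1$.
\end{theorem}

It is a consequence of their eigenvalue asymptotics, which we prove with a
more precise remainder. For $f\in L^1(0,1)$ write
$$
\wh f_0=\int_0^1f\,dt,\qquad \wh f_{cn}=\int_0^1f\cos2\pi nt\,dt,\qquad
\wh f_{sn}=\int_0^1f\sin2\pi nt\,dt.
$$

\begin{theorem}\label{T2}
For real $(\alpha,\beta,Q)\in\mH_3\times\mH_3\times\mH_0$, under the
normalization \eqref{norm}, the eigenvalues of $\cE$ obey
\begin{equation}\label{asE}
\lambda_n=(\pi n)^4+2(\pi n)^2\psi_0+\psi_1-\gamma_n+r_n,\qquad
r_n=\frac{\wh R_{sn}}{\pi n}+O(n^{-2}),
\end{equation}
as $n\to\infty$, uniformly on bounded sets of coefficients. Here
$$
\gamma_n=\int_0^1\Big(Q\xi+\frac{\alpha_{xxx}-\beta_{xxx}}{4\xi^3}\Big)
\cos\Big(2\pi n\int_0^x\xi\,ds\Big)dx,
$$
and the constant $\psi_1$ and the function $R\in L^1(0,1)$ are defined in
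\eqref{psi1}. In particular, $r_n=o(n^{-1})$.
\end{theorem}

\subsection{Fourth order operators}
Both theorems rest on a result about the operator
\begin{equation}\label{H}
Hy=y''''+2(py')'+qy,\qquad y(0)=y''(0)=y(1)=y''(1)=0,
\end{equation}
in $L^2((0,1),dt)$, where $p\in\mH_2$ and $q\in\mH_0$ may be complex. From now
on primes and $\pa$ mean differentiation in $t$. The domain of $H$ is
defined in the same way as that of $\cE$. Its eigenvalues are repeated
according to algebraic multiplicity and ordered by
$|\lambda_1|\le|\lambda_2|\le\dots$. Set
$$
V=q-\frac{p''}2,\qquad P(t)=\int_0^t(p-\wh p_0)\,ds.
$$

\begin{theorem}\label{T3}
As $n\to\infty$, the eigenvalues of $H$ obey
\begin{gather}
\lambda_n=(\pi n)^4-2(\pi n)^2\wh p_0-\frac12\int_0^1(p^2-\wh p_0^{\,2})\,dt
+\wh V_0-\wh V_{cn}+r_n,\label{asH}\\
r_n=\frac{\wh{(PV)}_{sn}}{\pi n}+O(n^{-2}),\label{rH}
\end{gather}
uniformly for $(p,q)$ in bounded subsets of $\mH_2\times\mH_0$. In
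particular, $r_n=o(n^{-1})$. Moreover, $r_n=O(n^{-2})$ uniformly on bounded
subsets of $\mH_3\times\mH_1$.
\end{theorem}

\noindent{\bf Remark.}
1) Theorems \ref{T1}, \ref{T2}, \ref{T3} correspond to Theorems 1.1, 1.2, 1.4
of \cite{BK1} and have the same hypotheses. The remaining theorem of that
paper, on nearly constant coefficients, is independent of these and is not
discussed here.

2) The terms of order $1/n$ in \eqref{asE} and \eqref{rH} do not appear in
\cite{BK1}, where $r_n=o(n^{-1})$ is stated to hold uniformly on bounded
sets. Read literally, that uniformity is false; see Section 3. On bounded
sets the correct uniform bound is $O(n^{-1})$, while $o(n^{-1})$ holds
uniformly on compact sets. Theorem \ref{T1} is not affected.

3) The idea of the proof is as follows. Up to a multiplication operator,
$H-z^4$ is the product of $h+z^2$ and $h-z^2$, where $h=-\pa^2-p$, and the
boundary conditions become Dirichlet conditions for both factors. The factor
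$h+z^2$ is responsible for the exponentially growing solutions. But with
Dirichlet conditions it is coercive, so an energy estimate disposes of it.
What remains is one oscillatory second order equation.

\subsection{Historical review}\

\noindent$\bullet$ {\it Second order operators.}
Eigenvalue expansions for Sturm-Liouville problems are surveyed by Fulton and
Pruess \cite{FP}. From this theory we borrow only the Liouville-Green
functions, see Olver \cite[Ch.~6]{O}, and we verify the properties that we
need.

\noindent$\bullet$ {\it Fourth order operators.}
The leading term of \eqref{asH} is classical \cite{N}. Caudill, Perry and
Schueller \cite{CPS} localized the spectrum and obtained the second term by
resolvent estimates. The proof of \eqref{asH} in \cite{BK1} imports from
\cite{BK2} an asymptotic factorization of the $4\times4$ monodromy matrix,
obtained by Birkhoff's method, and then expands the characteristic
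determinant. Later work on related problems by Polyakov \cite{P2} and
Bondarenko \cite{Bo} also uses Birkhoff solutions, while \cite{P1} uses the
method of similar operators.

The closest antecedent of our argument is the representation
$H=h^2+q-p''-p^2$. Badanin and Korotyaev \cite{BK3} used it to derive trace
formulas, taking \eqref{asH} as known. Splitting a solution of
$\Delta^2y=z^4y$ into an oscillating and an evanescent part is a standard
device in the theory of plates. Our contribution is the observation that
these two ideas, together with Lemma \ref{Lred}, give \eqref{asH} directly.

\noindent$\bullet$ {\it The Euler-Bernoulli equation.}
The change of variables leading from $\cE$ to $H$ is due to Barcilon
\cite{Ba} and Gottlieb \cite{Go}. Factorizations of the transformed operator
as $L^*L$ are familiar from the study of isospectral beams, see Ghanbari
\cite{Gh}. We shorten the computation by writing $L$ as a product of first
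order factors. Theorems \ref{T1} and \ref{T2} are then deduced from Theorem
\ref{T3} along the same lines as in \cite{BK1}.

\subsection{The plan of the paper}
Section 2 contains the proofs of the three theorems. Section 3 deals with
uniformity of the remainder. The Barcilon-Gottlieb transformation is verified
in Section 4. No result of \cite{BK1,BK2,BK3} is assumed.

\section{Proof of main theorems}

\subsection{Eigenvalue asymptotics for the Euler-Bernoulli operator}
We pass to the variable $t=\int_0^x\xi\,ds\in[0,1]$ and regard all
coefficients as functions of $t$. Put
$$
\rho=a^{1/8}b^{3/8},\qquad \sigma=\frac{\alpha+3\beta}{2\xi},\qquad
\tau=\frac{3\alpha+\beta}{2\xi},\qquad \mu=\tau'+\tau^2.
$$
The following lemma is proved in Section 4.

\begin{lemma}\label{LBG}
The map $u\mapsto y=\rho u$ is a unitary equivalence between $\cE$ and the
operator $H$ with coefficients
\begin{equation}\label{pq}
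p=-\frac{3\sigma'+\tau'+\sigma^2+\tau^2}2,\qquad
q=Q-\sigma'''-\sigma\sigma''+(\mu\sigma)'+\mu\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(\alpha,\beta,Q)$ range over a bounded set. By \eqref{norm} and
$\xi_x=(\beta-\alpha)\xi$, the functions $\xi^{\pm1}$ are bounded in $\mH_4$.
Hence $\sigma,\tau$ are bounded in $\mH_3$ and $(p,q)$ is bounded in
$\mH_2\times\mH_0$. We apply Theorem \ref{T3}, which is proved below. The two
ways of numbering the eigenvalues agree for large $n$ by Lemma \ref{Lcount}.

Since $3\sigma+\tau=2\kappa$ and $\sigma^2+\tau^2=2\varkappa/\xi^2$, we have
$p=-\kappa'-\varkappa/\xi^2$, and so $\wh p_0=-\psi_0$. Next, by \eqref{pq},
$V-Q-\frac14(\tau-\sigma)'''$ is a polynomial in $\sigma,\tau$ and their first
two derivatives. As $\tau-\sigma=(\alpha-\beta)/\xi$ and $\pa=\xi^{-1}\pa_x$,
it follows that
$$
V=Q+\frac{\alpha_{xxx}-\beta_{xxx}}{4\xi^4}+G,
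$$
where $G$ is a polynomial in $\xi^{-1}$, $\alpha$, $\beta$ and the first two
derivatives of $\alpha,\beta$. Thus $G\in\mH_1$, and integration by parts
gives
$$
\wh V_{cn}=\gamma_n+\wh G_{cn}=\gamma_n-\frac{\wh{(G')}_{sn}}{2\pi n}.
$$
Now \eqref{asH} and \eqref{rH} become \eqref{asE}, with
\begin{equation}\label{psi1}
\psi_1=\wh V_0-\frac12\int_0^1(p^2-\wh p_0^{\,2})\,dt,\qquad
R=PV+\frac{G'}2.
\end{equation}
This $\psi_1$ is the constant of \cite{BK1}. Finally, $\wh R_{sn}\to0$ by the
Riemann-Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\lambda_n=(\pi n)^4$ for all $n$, then $\psi_0=0$ by \eqref{asE}. Since
$\kappa(0)=\kappa(1)$, formula \eqref{psi0} forces $\alpha=\beta=0$. So $a=1$,
and $b=1$ by \eqref{norm}. Conversely, if $a=b=1$, then $\cE$ has the complete
system of eigenfunctions $\sin\pi nx$, with eigenvalues $(\pi n)^4$.
\end{proof}

\subsection{Eigenvalue asymptotics for the operator $H$}
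Write $\lambda=z^4$ with $-\frac\pi4<\arg z\le\frac\pi4$, and let
$z_n=\lambda_n^{1/4}$. The norm in $L^r(0,1)$ is denoted by $\|\cdot\|_r$.

To number the eigenvalues we use one standard fact \cite[Ch.~I, \S2]{N}. Let
$\varphi_1,\varphi_2$ solve $y''''+2(py')'+qy=\lambda y$ with $y(0)=y''(0)=0$
and with $(y'(0),y'''(0))$ equal to $(1,0)$ and $(0,1)$ respectively. Then the
zeros of the entire function
$D(\lambda)=(\varphi_1\varphi_2''-\varphi_2\varphi_1'')|_{t=1}$ are the
eigenvalues of $H$, and their orders are the algebraic multiplicities. No
asymptotics of $D$ will be needed.

\begin{lemma}\label{Lcount}
Let $M=2\|p\|_1+\|q\|_1$ and $\pi(n-\frac12)>6M^2$. Then $|z_n-\pi n|<1$. For
real $p,q$, the same eigenvalue $\lambda_n$ is the $n$-th in increasing order.
\end{lemma}

\begin{proof}
Let $H_\varepsilon$, $0\le\varepsilon\le1$, be the operator with coefficients
$\varepsilon p,\varepsilon q$. Suppose that $H_\varepsilon y=z^4y$, where
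$y\ne0$, $z\neq0$ and $|z-\pi m|\ge1$ for all $m\ge1$. Put
$y_m=\int_0^1y\sin\pi mt\,dt$. Integration by parts gives
$$
\big((\pi m)^4-z^4\big)y_m
=\varepsilon\int_0^1\big(2\pi m\,py'\cos\pi mt-qy\sin\pi mt\big)dt.
$$
The right side has modulus at most $\pi mM\|y'\|_\infty$, because
$\|y\|_\infty\le\|y'\|_\infty$. Insert this bound in the series
$y'=2\sum\pi m\,y_m\cos\pi mt$ and use $|(\pi m)^2+z^2|\ge(\pi m)^2$. We get
$$
1\le2M\sum_{m\ge1}\frac1{|\pi m-z|\,|\pi m+z|}
\le2M\Big(\frac3{2|z|}\Big)^{1/2}.
$$
The last step is the Cauchy-Schwarz inequality, with
$$
\sum_{m\ge1}\frac1{|\pi m-z|^2}\le2+2\sum_{j\ge1}\frac1{(\pi j)^2}<3,\qquad
\sum_{m\ge1}\frac1{|\pi m+z|^2}\le\int_0^\infty\frac{ds}{(\pi s)^2+|z|^2}
=\frac1{2|z|}.
$$
Hence every eigenvalue of $H_\varepsilon$ with $|z|>6M^2$ satisfies
$|z-\pi m|<1$ for some $m\ge1$.

In particular, no eigenvalue of $H_\varepsilon$ lies on the circles
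$|\lambda|=\pi^4(n\pm\frac12)^4$. The function $D$ of $H_\varepsilon$ is
continuous in $(\varepsilon,\lambda)$. By the argument principle, these
circles enclose $n$ and $n-1$ eigenvalues respectively, as they do for
$\varepsilon=0$. Therefore $\pi(n-\frac12)<|z_n|<\pi(n+\frac12)$, and so
$|z_n-\pi n|<1$. The last assertion holds because real eigenvalues with
$|z|>6M^2$ are positive: $\arg z=\frac\pi4$ is incompatible with
$|z-\pi m|<1$.
\end{proof}

Let $hy=-y''-py$. Then $h^2y=y''''+2(py')'+(p''+p^2)y$, so that
$$
Hy=h^2y+Wy,\qquad W=q-p''-p^2\in L^1(0,1).
$$
The boundary conditions in \eqref{H} say that $y$ and $hy$ vanish at both
ends. The next lemma is the key step.

\begin{lemma}\label{Lred}
Let $Hy=z^4y$, where $\|y\|_\infty=1$, $z\ne0$ and $\Re z^2\ge\|p\|_\infty$.
Then the function $w=(hy+z^2y)/(2z^2)$ satisfies
\begin{equation}\label{red}
w''+(z^2+p)w=\frac{Wy}{2z^2},\qquad w(0)=w(1)=0,\qquad
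\|w-y\|_\infty\le\frac{\|W\|_1}{2|z|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=hy-z^2y=2z^2(w-y)$. Both $v$ and $w$ belong to $\mH_2$ and vanish at
the ends. The equation $(h^2-z^4)y=-Wy$ can be read in two ways:
$$
2z^2(h-z^2)w=-Wy,\qquad (h+z^2)v=-Wy.
$$
The first is the equation in \eqref{red}. Multiply the second by $\bar v$,
integrate, and take real parts. Since $\Re(z^2-p)\ge0$, we find
$$
\|v\|_\infty^2\le\int_0^1|v'|^2dt\le-\Re\int_0^1Wy\bar v\,dt
\le\|W\|_1\|v\|_\infty.
$$
Thus $\|v\|_\infty\le\|W\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(p,q)$ range over a bounded subset of $\mH_2\times\mH_0$. All estimates
below are uniform on this set. For functions of $t$, the symbol $O$ refers to
the uniform norm and $O_1$ to the $L^1$ norm. Let $n$ be large, $k=\pi n$ and
$z=z_n$. Then $|z-k|<1$ by Lemma \ref{Lcount}, so Lemma \ref{Lred} applies to
an eigenfunction $y$ with $\|y\|_\infty=1$. It gives $w=y+O(n^{-2})$.

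\smallskip
\noindent{\it Step 1: variation of constants.}
Using principal branches, define
$$
A=\Big(1+\frac p{z^2}\Big)^{-1/4}=1+O(n^{-2}),\qquad
\theta(t)=z\int_0^t\Big(1+\frac p{z^2}\Big)^{1/2}ds.
$$
The binomial series gives
\begin{equation}\label{theta}
\theta(t)=zt+\frac1{2z}\int_0^tp\,ds-\frac1{8z^3}\int_0^tp^2ds+O(n^{-5}).
\end{equation}
In particular, $\Im\theta$ is bounded. Since $A^2\theta'=z$ and
$(\theta')^2=z^2+p$, the functions $A\cos\theta$ and $A\sin\theta$ solve
$u''+(z^2+p-A''/A)u=0$ and have Wronskian $z$. Also,
$$
\frac{A''}A=-\frac{p''A^4}{4z^2}+\frac{5(p')^2A^8}{16z^4}
=-\frac{p''}{4z^2}+O_1(n^{-4}).
$$
As $W+\frac12p''=V-p^2$, equation \eqref{red} takes the form
\begin{equation}\label{f}
w''+\Big(z^2+p-\frac{A''}A\Big)w=f,\qquad
f=\frac{V-p^2}{2z^2}\,w+O_1(n^{-4}).
\end{equation}
Because $w(0)=0$, there is a constant $c$ such that
\begin{equation}\label{voc}
\frac{w(t)}{A(t)}=c\sin\theta(t)
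+\frac1z\int_0^t\sin\big(\theta(t)-\theta(s)\big)A(s)f(s)\,ds.
\end{equation}
The last term is $O(n^{-3})$, while $\|w\|_\infty=1+O(n^{-2})$ and
$\sin\theta$ is bounded. Hence $c\ne0$, $1/c=O(1)$, and
\begin{equation}\label{w}
w/c=\sin\theta+O(n^{-2}).
\end{equation}

\smallskip
\noindent{\it Step 2: the condition at $t=1$.}
Write $\theta(1)=k+\delta$. By \eqref{theta}, $|\delta|<2$ for large $n$.
Setting $t=1$ in \eqref{voc} and using $w(1)=0$, we obtain
$$
\sin\delta=\frac1{cz}\int_0^1\sin(\theta-\delta)\,Af\,dt.
$$
The right side is $O(n^{-3})$, and $\delta/\sin\delta$ is bounded for
$|\delta|\le2$. So $\delta=O(n^{-3})$. With \eqref{f} and \eqref{w}, the same
identity now yields
$$
\delta=\frac1{2z^3}\int_0^1(V-p^2)\sin^2\theta\,dt+O(n^{-5}).
$$
Together with \eqref{theta} at $t=1$, this gives
$$
k=z+\frac{\wh p_0}{2z}-\frac J{4z^3}+O(n^{-5}),\qquad
J=\frac12\int_0^1p^2dt+\int_0^1(V-p^2)(1-\cos2\theta)\,dt,
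$$
where $J=O(1)$. Squaring, we get
$k^2-\wh p_0=z^2+(\wh p_0^{\,2}-2J)/(4z^2)+O(n^{-4})$. Squaring again,
\begin{equation}\label{lam}
\lambda_n=z^4=k^4-2k^2\wh p_0+\tfrac12\wh p_0^{\,2}+J+O(n^{-2}).
\end{equation}

\smallskip
\noindent{\it Step 3: evaluation of $J$.}
By \eqref{theta}, $\theta(t)-t\theta(1)=P(t)/(2z)+O(n^{-3})$. Hence
$2\theta=2kt+P/k+O(n^{-2})$, and
$$
\cos2\theta=\cos2kt-\frac Pk\sin2kt+O(n^{-2}).
$$
Since $p^2$ and $Pp^2$ are bounded in $\mH_2$, integration by parts gives
$\wh{(p^2)}_{cn}=O(n^{-2})$ and $\wh{(Pp^2)}_{sn}=O(n^{-1})$. Therefore
$$
J=-\frac12\int_0^1p^2dt+\wh V_0-\wh V_{cn}+\frac{\wh{(PV)}_{sn}}k+O(n^{-2}),
$$
and \eqref{lam} turns into \eqref{asH}, \eqref{rH}.

The Riemann-Lebesgue lemma shows that $r_n=o(n^{-1})$. If $(p,q)$ is bounded
in $\mH_3\times\mH_1$, then $PV$ is bounded in $\mH_1$, so
$\wh{(PV)}_{sn}=O(n^{-1})$ and $r_n=O(n^{-2})$ uniformly.
\end{proof}

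\section{Examples and remarks}

\noindent{\bf Remark.}
The functions $PV$ and $R$ are bounded in $L^1$ on bounded sets of
coefficients. So in Theorems \ref{T2} and \ref{T3} we have $r_n=O(n^{-1})$
uniformly on such sets. These functions also depend continuously on the
coefficients as elements of $L^1$. (For $R$, the change from $x$ to $t$ is
handled by approximating with continuous functions.) The Riemann-Lebesgue
lemma is uniform on compact subsets of $L^1$, so $r_n=o(n^{-1})$ uniformly on
compact sets of coefficients.

\medskip
\noindent{\bf Example: $o(n^{-1})$ is not uniform on bounded sets.}
Take $a=b=e^{x^2}$, that is, $\alpha=\beta=x/2$. Then $t=x$ and
$\sigma=\tau=t$, and \eqref{pq} gives
$$
p=-2-t^2,\qquad P=\frac{t-t^3}3,\qquad V=Q+2+4t^2+t^4.
$$
Choose $Q=P\sin2\pi Nt$ with $N=1,2,\dots$. The triples $(\alpha,\beta,Q)$ form
a bounded set, and so do the pairs $(p,q)$. For the $N$-th operator, both
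\eqref{asE} and \eqref{rH} give
$$
\pi N\,r_N=\int_0^1P^2\sin^22\pi Nt\,dt+O(N^{-1})
\longrightarrow\frac12\int_0^1P^2dt>0\qquad\text{as }N\to\infty.
$$
Thus the uniform bound $O(n^{-1})$ cannot be improved in either theorem.

\section{The Barcilon-Gottlieb transformation}

\begin{proof}[Proof of Lemma \ref{LBG}]
The definitions give $\pa_x=\xi\pa$ and
$$
b=\rho^2\xi,\qquad a\xi^3=\rho^2,\qquad
(\log\rho)'=\sigma,\qquad \big(\log(\rho/\xi)\big)'=\tau.
$$
The first identity shows that $u\mapsto y=\rho u$ is unitary from
$L^2(b\,dx)$ onto $L^2(dt)$. It preserves $\mH_4$, because
$\rho^{\pm1},\xi^{\pm1}\in\mH_4$. Let $L=(\pa-\tau)(\pa-\sigma)$.
Differentiating $u=y/\rho$ repeatedly, we find
\begin{gather*}
u_x=\frac\xi\rho(\pa-\sigma)y,\qquad u_{xx}=\frac{\xi^2}\rho Ly,\qquad
au_{xx}=\frac\rho\xi Ly,\\
(au_{xx})_x=\rho(\pa+\tau)Ly,\qquad
(au_{xx})_{xx}=\rho\xi(\pa+\sigma)(\pa+\tau)Ly.
\end{gather*}
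Since $(\pa+\tau)(\pa-\tau)=\pa^2-\mu$, this means that
$$
\rho\,\cE u=(\pa+\sigma)(\pa^2-\mu)(\pa-\sigma)y+Qy.
$$
By the Leibniz rule,
\begin{align*}
(\pa+\sigma)\pa^2(\pa-\sigma)y
&=y''''-\big((3\sigma'+\sigma^2)y'\big)'-(\sigma'''+\sigma\sigma'')y,\\
(\pa+\sigma)\mu(\pa-\sigma)y
&=(\mu y')'-\big((\mu\sigma)'+\mu\sigma^2\big)y.
\end{align*}
Subtracting, we obtain $\rho\,\cE u=y''''+2(py')'+qy$ with $p,q$ as in
\eqref{pq}.

Finally, consider an endpoint at which $u=0$, or equivalently $y=0$. There
$u_x=\xi y'/\rho$ and $Ly=y''-(\sigma+\tau)y'$. As
$\xi(\sigma+\tau)=2(\alpha+\beta)$, we get
$$
u_{xx}+2(\alpha+\beta)u_x=\frac{\xi^2}\rho\,y''.
$$
So the conditions \eqref{Ebc} are equivalent to those in \eqref{H}.
\end{proof}

\end{document}
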